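\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Gr}{gr}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{Rigidity of good quantizations from a single prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a good filtered quantization of a normal conical Poisson variety
with symplectic smooth locus $U$. Tikaradze proved that if $U$ has finite
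algebraic fundamental group, then $A$ is not isomorphic to its fixed ring under
any nontrivial finite group of automorphisms, and that if $U$ is simply
connected, then the fixed ring determines the group. We give a short proof that
takes place modulo one prime. It needs no dequantization functor and no theory
of PI, Azumaya or division algebras.
\end{abstract}

\maketitle

\section{Introduction}

Alev and Polo \cite{AP} discovered that Weyl algebras and enveloping algebras of
semisimple Lie algebras, unlike polynomial rings, never reappear as their own
fixed rings under a nontrivial finite group. For the first Weyl algebra, the
group can even be recovered from the fixed ring, by work of Alev, Hodges and
Velez \cite{AHV}. Tikaradze extended the latter result to semisimple enveloping
algebras and to differential operators on simply connected smooth affine
varieties \cite{T2}, and then to a large class of filtered quantizations
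\cite{T3}. The purpose of this note is to simplify the proof of this last
theorem.

We follow the terminology of \cite{T3}. Isomorphisms and automorphisms of
$\C$-algebras are $\C$-linear.

\begin{defin}
A $\C$-algebra $A$ is \emph{rigid} if $A^G\cong A$ forces $G=1$, and
\emph{strongly rigid} if $A^G\cong A^H$ forces $G\cong H$. Here $G$ and $H$ run
over the finite subgroups of $\Aut(A)$.
\end{defin}

Let $X=\spec\OO$ be a conical Poisson variety. Thus
$\OO=\bigoplus_{n\geq0}\OO_n$ is a finitely generated domain with $\OO_0=\C$,
carrying a Poisson bracket of degree $-d<0$. A filtered quantization of $X$ is a
filtered algebra $A=\bigcup_{n\geq 0}F_n$ with $\Gr A=\OO$, such that
$[F_m,F_n]\subset F_{m+n-d}$ and the commutator induces the bracket of $\OO$. A
\emph{model} over a finitely generated ring $S\subset\C$ is a filtered $S$-form
$A_S$ of $A$ such that $\OO_S=\Gr A_S$ is a finitely generated $S$-algebra with
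free graded pieces. Subscripts will denote base change.

Models can be reduced to prime fields, by the following consequence of the
Chebotarev theorem \cite[Theorem 1.1]{VWW}.

\begin{theorem}\label{primes}
Every finitely generated subring of $\C$ maps homomorphically to $\Fp$ for
infinitely many $p$.
\end{theorem}

After inverting an element, $S$ is smooth over $\Z$, so every $\chi:S\to\Fp$
lifts to a map $S\to\Z/p^2$. Such a lift gives the center $Z(A_{\Fp})$ its
\emph{reduction mod $p$ bracket}
\[
\{a,b\}=\tfrac1p[\tilde a,\tilde b] \bmod p,
\]
where $\tilde a,\tilde b\in A_{\Z/p^2}$ lift $a,b$; see \cite{BKK}. By
construction, this bracket is preserved by all automorphisms of $A_{\Z/p^2}$.

\begin{defin}\label{good}
The quantization $A$ is \emph{good} if it has a model $A_S$ such that for every
$\chi:S\to\Fp$ there is an algebra homomorphism $j:\OO_{\Fp}\to Z(A_{\Fp})$ with
the following properties.
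\begin{enumerate}
\item If $f$ is homogeneous of degree $n$, then $j(f)$ lies in $F_{pn}$ and its
class in $F_{pn}/F_{pn-1}$ is $f^p$.
\item For some lift of $\chi$, we have $\{j(f),j(f')\}=-j(\{f,f'\})$ for all
$f,f'$.
\end{enumerate}
\end{defin}

In the notation of \cite[Definition 1.2]{T3}, $j(f)=\iota(f^p)$, and the
localization appearing there has been absorbed into $S$. Throughout, $\pi_1$ is
the algebraic fundamental group. We prove \cite[Theorem 1.2]{T3} in the
following form.

\begin{theorem}\label{rigidity}
Let $A$ be a good filtered quantization of a normal conical Poisson variety $X$
over $\C$. Suppose that the smooth locus $U$ of $X$ is symplectic and that
$\pi_1(U)$ is finite. If $G,H\leq\Aut(A)$ are finite and $A^G\cong A^H$, then
$|G|=|H|$; in particular, $A$ is rigid. If moreover $U$ is simply connected,
then $G\cong H$, so $A$ is strongly rigid.
\end{theorem}

The proof in \cite{T3} assembles the centers of infinitely many reductions into
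a dequantization functor. This functor carries the two actions and the
isomorphism back to characteristic $0$, which requires control of degrees
uniformly in $p$. We use one reduction and stay there. The center of the reduced
fixed ring is the coordinate ring of $X_{\Fp}/G$, and $G$ is read off from the
prime-to-$p$ fundamental group of a large open subset of this quotient. The
hypothesis on $\pi_1(U)$ reaches characteristic $p$ through Grothendieck's
specialization theorem. That classical result of commutative geometry is the one
deep input we add; in \cite{T3} it is used only for the inverse Galois problem.

The plan of staying in characteristic $p$ is taken from Tikaradze's earlier
treatment of differential operators, \cite[Theorem 1.2]{T2} together with
\cite[Lemma 5]{T1}. We show that it yields the whole of Theorem \ref{rigidity},
and that its ring theory can be made elementary. In place of the Skolem--Noether
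theorem and the Galois theory of $X$-outer automorphisms, we use a degree
estimate and the linear independence of characters.

\section{Centers of fixed rings}

In this section $P$ is a finitely generated, nonnegatively graded, normal
Poisson domain over $\Fp$, whose bracket is nondegenerate at the generic point.
We let $R$ be a filtered quantization of $P$ with center $Z$, and $j:P\to Z$ a
homomorphism satisfying Definition \ref{good}(1). The top symbol of a nonzero
$a\in R$ is written $\sigma(a)$. Since $P$ is a domain, so is $R$, and
$\deg(ab)=\deg a+\deg b$.

We begin with a standard fact, which is also used in \cite{T3}.

\begin{lemma}\label{center}
The map $j:P\to Z$ is an isomorphism, and $\Gr Z=P^p$.
\end{lemma}

\begin{proof}
If $f\neq0$ has top component $f_n$, then $j(f)$ has symbol $f_n^p\ne0$. So $j$
is injective and $\Gr j(P)=P^p$.

Let $0\neq z\in Z$. Then $\{\sigma(z),P\}=0$, so by nondegeneracy the
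differential of $\sigma(z)$ vanishes at the generic point. Hence $\sigma(z)=f^p$
for some $f$ in the fraction field of $P$. By normality $f\in P$, and $f$ is
homogeneous because $f^p$ is. Now $z-j(f)$ is central and has smaller degree
than $z$. By induction, $z\in j(P)$.
\end{proof}

The next lemma is a version of \cite[Corollary 2.1]{T2}, with a different proof.
For Weyl algebras, the use of leading terms to recover an automorphism from its
action on the center is well known; see \cite{B}. Note that $G$ is not assumed
to preserve the filtration.

\begin{lemma}\label{fixed}
Let $G\leq\Aut(R)$ be a finite group of order prime to $p$. Then $G$ acts
faithfully on $Z$, and $Z(R^G)=Z^G$.
\end{lemma}

\begin{proof}
Suppose that $g\in G$ fixes $Z$ pointwise. Choose $v_1,\dots,v_m\in R$ whose
symbols generate $P$ as a module over $P^p=\Gr Z$. By induction on the degree,
each $a\in R$ can be written as $\sum z_iv_i$ with $z_i\in Z$ and
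$\deg z_i\leq\deg a$. Then $g(a)=\sum z_i\,g(v_i)$, so
\[
\deg g(a)\leq\deg a+c,\qquad c=\max_i\deg g(v_i).
\]
Apply this to $a^n$, divide by $n$, and let $n\to\infty$. We get
$\deg g(a)\leq\deg a$, so $g$ induces a ring endomorphism of $P$. This
endomorphism fixes $P^p$, and is therefore the identity, as $p$-th roots in $P$
are unique. Thus $g$ preserves all symbols. If $b=g(a)-a$ were nonzero for some
$a$, the telescoping sum $\sum_{i=0}^{|G|-1}g^i(b)=0$ would have the nonzero
symbol $|G|\sigma(b)$. Hence $g=1$.

Clearly $Z^G\subset Z(R^G)$. Conversely, let $z\in Z(R^G)$ and $a\in R$. For
every $u\in Z$ we have
\[
0=\Big[z,\sum_{g\in G}g(ua)\Big]=\sum_{g\in G}g(u)\,[z,g(a)].
\]
Read this identity in the $K$-vector space $R\otimes_ZK\supset R$, where $K$ is
the fraction field of $Z$. We have just seen that the homomorphisms $g:Z\to K$
are distinct, so they are linearly independent over $K$ by Dedekind's lemma.
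Therefore every $[z,g(a)]$ vanishes. In particular $[z,a]=0$, and $z\in Z^G$.
\end{proof}

\section{Fundamental groups and rigidity}

For a profinite group $\Pi$, let $\Pi^{(p')}$ be its maximal prime-to-$p$
quotient. It is the quotient of $\Pi$ by the closed subgroup generated by all
pro-$p$ subgroups.

We first settle the commutative problem. The covering argument is the one in
\cite[Proposition 1.1]{T2} and \cite[Theorem 3.2]{T3}.

\begin{prop}\label{quotient}
Let $X$ be a normal affine Poisson variety with symplectic smooth locus $U$,
over an algebraically closed field of characteristic $p$. Let $G,H$ be finite
groups of Poisson automorphisms of $X$, of orders prime to $p$. If the varieties
$X/G$ and $X/H$ are isomorphic, then there are a group $\Gamma$ and exact
sequences
\[
1\to\pi_1(U)^{(p')}\to\Gamma\to G\to1,\qquad
1\to\pi_1(U)^{(p')}\to\Gamma\to H\to1 .
\]
\end{prop}

\begin{proof}
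Suppose that an element $g\neq1$ of $G$ or $H$ fixes a point $x\in U$. Then $g$
acts nontrivially on $T_xU$. Otherwise it would act unipotently, hence
trivially, on each $\OO_{U,x}/\mathfrak m_x^n$, and so trivially on $X$. Its
action on $T_xU$ is semisimple and, being symplectic, has determinant $1$. So at
least two eigenvalues, counted with multiplicity, differ from $1$. It follows
that the fixed locus of $g$ in $U$ has codimension at least $2$. By normality,
$X\setminus U$ also has codimension at least $2$.

Identify $X/G$ with $X/H$, and remove the images of all these loci under the two
finite quotient maps $q_G,q_H$. Call the remaining open set $V$. Then
$q_G^{-1}(V)\to V$ is a connected \'etale Galois covering with group $G$, and
$q_G^{-1}(V)$ is obtained from the smooth variety $U$ by deleting a closed set
of codimension at least $2$. Such a deletion does not change $\pi_1$, by purity
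\cite[X, Corollaire 3.3]{SGA}. We obtain an exact sequence
\[
1\to\pi_1(U)\to\pi_1(V)\to G\to1 .
\]
As $p\nmid|G|$, every pro-$p$ subgroup of $\pi_1(V)$ lies in $\pi_1(U)$.
Dividing both groups by the closed subgroup that these generate gives the first
sequence, with $\Gamma=\pi_1(V)^{(p')}$. The map $q_H$ gives the second.
\end{proof}

To choose the prime we need two classical results. The first is the
noncommutative form of Noether's finiteness theorem, due to Montgomery and Small
\cite{MS}.

\begin{theorem}\label{noether}
Let $B$ be a finitely generated Noetherian algebra over a commutative Noetherian
ring $T$. If $G$ is a finite group of $T$-automorphisms of $B$ and $|G|$ is
invertible in $T$, then $B^G$ is a finitely generated $T$-algebra.
\end{theorem}

The second is Grothendieck's specialization theorem
\cite[XIII, 2.9--2.10]{SGA}, applied to a normal crossings compactification of
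the generic fiber, which exists by Hironaka's theorem. See also
\cite[Corollary A.12]{LO}.

\begin{theorem}\label{specialization}
Let $T\subset\C$ be a finitely generated ring, and let $U_T$ be a smooth
quasi-projective $T$-scheme with $U_\C$ connected. There is a nonzero $t\in T$
such that, for every homomorphism from $T[t^{-1}]$ to an algebraically closed
field $\kk$ of characteristic $p>0$, the fiber $U_\kk$ is connected and
$\pi_1(U_\kk)^{(p')}\cong\pi_1(U_\C)^{(p')}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Let $\phi:A^G\to A^H$ be an isomorphism, and let $A_S$ be a model as in
Definition \ref{good}. Since $A_S$ is a finitely generated algebra, there is a
finitely generated ring $S\subset T\subset\C$ such that $G$ and $H$ preserve
$A_T$, and $|G||H|$ is invertible in $T$. By averaging, taking invariants then
commutes with every base change of $T$. The algebra $A_T$ is Noetherian because
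$\OO_T$ is, so $A_T^G$ and $A_T^H$ are finitely generated by Theorem
\ref{noether}. Enlarging $T$, we may therefore assume that $\phi(A_T^G)=A_T^H$.

After inverting one nonzero element of $T$, we may also assume the following.
\begin{enumerate}
\item[(a)] $G$ and $H$ act faithfully on every fiber of $A_T$. For this, invert
for each $g\ne1$ a nonzero coordinate of some $g(a)-a$ in the free module $A_T$.
\item[(b)] The geometric fibers of $X_T=\spec\OO_T$ are integral and normal,
with symplectic smooth locus. These conditions hold at the generic point of
$\spec T$ and are constructible, by \cite[9.7.7, 9.9.4]{EGA} and Chevalley's
theorem.
\item[(c)] Theorem \ref{specialization} holds with $t=1$ for the relative smooth
locus $U_T\subset X_T$.
\item[(d)] $T$ is smooth over $S$. This is generic smoothness in characteristic
$0$.
\end{enumerate}

Now fix one homomorphism $\chi:T\to\Fp$, using Theorem \ref{primes}. Note that
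$p\nmid|G||H|$. Definition \ref{good}, applied to $\chi|_S$, provides a map $j$
and a lift $S\to\Z/p^2$. By (d), this lift extends to a lift $T\to\Z/p^2$ of
$\chi$. So $G$ and $H$ act on $A_{\Z/p^2}$, and hence preserve the bracket on
$Z(A_{\Fp})$. By (a), (b) and Lemmas \ref{center} and \ref{fixed}, the
isomorphism $j$ turns their actions on the center into faithful Poisson actions
on $\OO_{\Fp}$, and
\[
\OO_{\Fp}^G\cong Z(A_{\Fp}^G)\overset{\phi}{\cong}Z(A_{\Fp}^H)\cong\OO_{\Fp}^H .
\]
Thus $X_\kk/G\cong X_\kk/H$ for $\kk=\overline{\mathbb F}_p$.

By Proposition \ref{quotient} and (c), $G$ and $H$ are quotients of one group
$\Gamma$, and both kernels are isomorphic to the finite group $\pi_1(U)^{(p')}$.
Therefore $|G|=|H|$, and the case $H=1$ shows that $A$ is rigid. If $U$ is
simply connected, the kernels are trivial and $G\cong\Gamma\cong H$.
\end{proof}

\begin{remark}
We never used that $\OO_0=\C$, or that the $\OO_n$ are finite dimensional. So
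Theorem \ref{rigidity} remains true for any nonnegative grading of $\OO$, with
Definition \ref{good} unchanged.
\end{remark}

\begin{thebibliography}{VWW}

\bibitem[AHV]{AHV}
J.~Alev, T.~J.~Hodges, J.-D.~Velez, {\em Fixed rings of the Weyl algebra
$A_1(\C)$}, J. Algebra 130 (1990), 83--96.

\bibitem[AP]{AP}
J.~Alev, P.~Polo, {\em A rigidity theorem for finite group actions on enveloping
algebras of semisimple Lie algebras}, Adv. Math. 111 (1995), 208--226.

\bibitem[B]{B}
V.~V.~Bavula, {\em The group of automorphisms of the first Weyl algebra in prime
characteristic and the restriction map}, Glasg. Math. J. 51 (2009), 263--274.

\bibitem[BKK]{BKK}
A.~Belov-Kanel, M.~Kontsevich, {\em Automorphisms of the Weyl algebra},
Lett. Math. Phys. 74 (2005), 181--199.

\bibitem[EGA]{EGA}
A.~Grothendieck, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme
partie}, Publ. Math. IH\'ES 28 (1966).

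\bibitem[LO]{LO}
M.~Lieblich, M.~Olsson, {\em Generators and relations for the \'etale
fundamental group}, Pure Appl. Math. Q. 6 (2010), 209--243.

\bibitem[MS]{MS}
S.~Montgomery, L.~W.~Small, {\em Fixed rings of Noetherian rings},
Bull. London Math. Soc. 13 (1981), 33--38.

\bibitem[SGA]{SGA}
A.~Grothendieck, M.~Raynaud, {\em Rev\^etements \'etales et groupe fondamental
(SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[T1]{T1}
A.~Tikaradze, {\em The Weyl algebra as a fixed ring}, Adv. Math. 345 (2019),
756--766.

\bibitem[T2]{T2}
A.~Tikaradze, {\em Derived invariants of the fixed ring of enveloping algebras
of semisimple Lie algebras}, Math. Z. 297 (2021), 475--481.

\bibitem[T3]{T3}
A.~Tikaradze, {\em Rigidity of quantum algebras}, arXiv:2304.07839.

\bibitem[VWW]{VWW}
V.~H.~Vu, M.~M.~Wood, P.~M.~Wood, {\em Mapping incidences},
J. Lond. Math. Soc. (2) 84 (2011), 433--445.

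\end{thebibliography}
\end{document}
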